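# A short proof of the classification of planar three-phase obstacle minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Silva, Savin and Shahgholian classified the global minimizers of the planar three-phase obstacle problem that have polynomial growth and connected, pairwise touching phases. We give a shorter, self-contained proof. Plane topology and Fourier series determine the behaviour at infinity. One estimate for a rescaling map then gives the existence, asymptotics and uniqueness of the solutions together. The same tools give the local structure of planar junctions.

## 1. Introduction

Fix constants $f_1,\dots,f_N>0$. We consider $H^1$ maps $U=(u^1,\dots,u^N)$ on domains in $\mathbb R^2=\mathbb C$, with $u^i\ge0$ and $u^iu^j=0$ for $i\ne j$, and the energy
$$J(U)=\int \Big(\tfrac12|\nabla U|^2+\sum_i f_iu^i\Big).$$
A *minimizer* minimizes $J$, for its own boundary values, on every disk compactly contained in its domain. It is *global* if the domain is the plane. Its *phases* are the sets $\Omega_i=\{u^i>0\}$. We write
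$$x=re^{\mathrm i\theta},\qquad s=\log r,\qquad U^{(R)}(x)=R^{-2}U(Rx).$$

For $N=3$ there is a 2-homogeneous minimizer $U_0$ whose phases are sectors $\Sigma_i$. Their openings $\theta_i\in(\pi/2,\pi)$ are determined by
$$f_1\tan\theta_1=f_2\tan\theta_2=f_3\tan\theta_3,\qquad \theta_1+\theta_2+\theta_3=2\pi .$$
Let $\theta$ range over $\mathbb R$, and call a function *antiperiodic* if it changes sign under $\theta\mapsto\theta+2\pi$. Giving $|U_0|$ alternating signs in consecutive sectors produces an antiperiodic function $u_0=r^2w_0(\theta)$. The linearized equation at $u_0$ has a distinguished solution $r^\lambda g(\theta)$, with $\frac32\le\lambda<2$ (Lemma 2).

We say that $U$ is *asymptotic to $U_0$* if $U^{(R)}\to U_0$ locally uniformly as $R\to\infty$. For large $r$, such a minimizer defines an antiperiodic function $u$: give $u^i$ the sign of $u_0$ on the nearest copy of $\Sigma_i$ (see Section 4).

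**Theorem 1.** *Let $N=3$ and $\gamma=(5\lambda-2)/4\in(2\lambda-2,\lambda)$.*

*(a) For each $t\in\mathbb R$ there is a global minimizer $U_t$, asymptotic to $U_0$, with*
$$u_t=u_0+t\,r^\lambda g(\theta)+O(r^\gamma)\qquad(r\to\infty).\tag{1.1}$$
*It is unique up to translation, even if the remainder is only required to be $o(r^\lambda)$.*

*(b) A global minimizer has polynomial growth, connected phases, and $\partial\Omega_i\cap\partial\Omega_j\neq\emptyset$ for all $i,j$, if and only if it is some $U_t$ composed with an isometry of the plane.*

**Theorem 2.** *Let $N\ge3$, and let $0$ lie on the boundary of at least three phases of a minimizer. Then exactly three phases occur near $0$. After relabelling and an orthogonal change of variables, either*
$$|U|=c\,r^{3/2}|\cos\tfrac{3\theta}2|+O(r^2)\quad\text{or}\quad U=U_0+O(r^{2+\beta}),$$
*with $c,\beta>0$. Near $0$ the free boundary consists of three $C^{1,\alpha}$ curves. They meet at $120^\circ$ in the first case and at the angles $\theta_i$ in the second.*

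### Previous work

The energy appears in Arakelyan and Shahgholian's construction of multi-phase quadrature domains [AS], and belongs to the segregation problems studied by Conti, Terracini and Verzini [CTV]. For triple junctions when all $f_i=0$, see [OV].

The classification and the local structure are due to De Silva, Savin and Shahgholian [DSS]. Theorem 1 contains their main theorem, Theorem 1.3, together with the construction of the family to which it refers. By the uniqueness in (a), our family is theirs, up to translations and the normalization of $t$. Theorem 2 contains their Theorems 1.1 and 1.2. We do not treat their results in dimension $n\ge3$.

To my knowledge, theirs is the only previous proof. It uses:

- Lipschitz regularity through the Alt–Caffarelli–Friedman formula, $\varepsilon$-regularity of flat interfaces, and the formulas of Almgren and Weiss;
- a hodograph transform to linearize the problem;
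- an improvement of flatness at the $3/2$-homogeneous cone, and another at $U_0$;
- for general $f_i$, approximate solutions and a third improvement of flatness to construct $U_t$, followed by a proof of $C^1$ dependence on $t$.

### What is new

The contribution is the proof. From the list above we keep only a one-line form of Weiss's identity [W]. There are three main changes.

1. The topological hypotheses are used before any free boundary regularity. They turn $U$ into one antiperiodic function with bounded Laplacian, and Fourier series then give quadratic growth (Section 3).
2. The difference of any two solutions near $U_0$ is linearized, with a power error, by integrating its Laplacian over circles (Section 4).
3. The family $U_t$ is obtained as the unstable manifold of a rescaling map, so one argument constructs it and proves it unique (Section 5).

The key spectral inequality $\lambda<2$ also gets a one-line proof.

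The inequalities (2.1) come from [CTV]. Lemma 1, the use of a double-valued function and the linearized operator follow [DSS]; we prove everything we use. The paths in Section 3 are built as in Iversen's theorem on entire functions, and Section 5 uses Hadamard's invariant cone method. Removing rigid motions from the linearized problem goes back to [AA] and [SS]; see [ERZ] for the Bernoulli problem.

Only textbook results are assumed. They include interior $W^{2,p}$ estimates for Poisson's equation and the bound
$$|\nabla v(x)|\le C\Big(\ell^{-1}\sup_{B_\ell(x)}|v|+\ell\sup_{B_\ell(x)}|\Delta v|\Big).\tag{1.2}$$

## 2. Preliminaries

Put $\hat u^i=u^i-\sum_{j\ne i}u^j$ and $d(U,V)=\sum_i|u^i-v^i|$. A *solution* is a continuous map $U$, with $u^i\geq 0$ and $u^iu^j=0$ for $i\neq j$, such that for every $i$
$$\Delta u^i=f_i\ \text{ in }\Omega_i,\qquad \Delta\hat u^i\le f_i\ \text{ in the whole domain}.\tag{2.1}$$
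Locally uniform limits of solutions are solutions. Each $u^i$ is subharmonic, since it is continuous, nonnegative, and subharmonic where positive. In particular $U\in H^1_{\rm loc}$.

**Lemma 1.**

*(a) If $U,V$ are solutions, then $d(U,V)$ is subharmonic.*

*(b) The solutions are exactly the minimizers.*

*(c) Let $U$ be a solution, let $D$ be a component of $\{u^i>c\}$ with $c\ge0$, and let $x\in\overline D$. If $\overline{B_R(x)}$ lies in the domain, then $\sup_{D\cap\partial B_R(x)}u^i\ge c+f_iR^2/4$.*

*Proof.* (a) At a point where $d>0$ we have $u^i>v^i$ for some $i$, after exchanging $U$ and $V$ if necessary. Nearby $d=u^i-\hat v^i$, so $\Delta d\ge0$.

(b) Let $U$ be a minimizer and $0\le\varphi\in C_c^\infty$. Replacing $u^i$ by $(u^i-\varepsilon\varphi)^+$ and letting $\varepsilon\downarrow0$ gives $\Delta u^i\ge f_i\chi_{\Omega_i}$. Next replace $u^i$ by $(\hat u^i+\varepsilon\varphi)^+$ and every other $u^j$ by $(u^j-\varepsilon\varphi)^+$. This adds $\varepsilon\varphi$ to $\hat u^i$ and at most $\varepsilon f_i\varphi$ to the potential. Since $|\nabla U|=|\nabla\hat u^i|$, we get $\Delta\hat u^i\le f_i$.

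Define $u^i$ pointwise as the limit of its averages. Being subharmonic and nonnegative, it is upper semicontinuous, and every point is a Lebesgue point. Hence $u^i=(\hat u^i)^+$ everywhere. This function is lower semicontinuous, because $\Delta\hat u^i\le f_i$. So $U$ is continuous and (2.1) holds.

Conversely, let $U$ be a solution. On an interior disk, the direct method gives a minimizer $V$ with the same trace. Then $d(U,V)\in H^1_0$ is nonnegative and subharmonic, so $U=V$.

(c) For $x\in D$, apply the maximum principle in $D\cap B_R(x)$ to the harmonic function $u^i(y)-c-f_i|y-x|^2/4$. The case $x\in\overline D$ follows by continuity. ∎

**Lifts.** A *lift* of $U$ on an annulus is a periodic or antiperiodic function $u(r,\theta)$ that near each point equals some $u^i-u^j$, $i\neq j$, with all other components vanishing there. By (2.1), locally $-f_j\le\Delta u\le f_i$. Thus $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and almost everywhere
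$$\Delta u=f_i\operatorname{sign}u\ \text{ on }\Omega_i,\qquad \Delta u=0\ \text{ on }\{u=0\}.\tag{2.2}$$

**The cone.** The solution of $w''+4w=f_i$ with $w(0)=0$ and $w'(0)=\sigma\ge0$ is
$$w=\sin\theta\,\big(\tfrac12f_i\sin\theta+\sigma\cos\theta\big).\tag{2.3}$$
Its next zero $\theta_i\in(\pi/2,\pi]$ satisfies $f_i\tan\theta_i=-2\sigma$, and its slope there is $-\sigma$. As $\sigma$ increases from $0$ to $\infty$, $\theta_i$ decreases from $\pi$ to $\pi/2$. So exactly one $\sigma>0$ gives $\theta_1+\theta_2+\theta_3=2\pi$.

Placing these three arcs counterclockwise defines $U_0$ and $w_0\in C^{1,1}$. The conditions (2.1) hold away from $0$, and a point is removable for a Lipschitz map. So $U_0$ is a solution.

Let $\omega_1,\omega_2,\omega_3$ be the zeros of $w_0$ modulo $2\pi$. If $\omega_l$ separates phases $i$ and $j$, put $\kappa_l=(f_i+f_j)/\sigma$. On antiperiodic functions, with $\langle\varphi,\psi\rangle=\int_0^{2\pi}\varphi\psi$, consider the operator
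$$A=-\partial_\theta^2+\sum_l\kappa_l\delta_{\omega_l},\qquad\text{with quadratic form}\quad\int_0^{2\pi}\varphi'^2+\sum_l\kappa_l\varphi(\omega_l)^2 .$$
Let $\lambda_1^2\le\lambda_2^2\le\cdots$ be its eigenvalues, with $\lambda_j>0$, and let $g_j$ be orthonormal eigenfunctions.

**Lemma 2.** *We have*
$$\lambda_1=\lambda_2=1,\qquad \tfrac32\le\lambda_3<2,\qquad\lambda_4=2,\qquad\lambda_5\ge\tfrac52,\qquad\lambda_j\ge\tfrac{j-1}2 .$$
*On the unit circle, $\partial_{x_1}u_0,\partial_{x_2}u_0,\partial_\theta u_0$ form a basis of $\operatorname{span}(g_1,g_2,g_4)$. Also $|g_j|\le C$ and $|g_j'|\le C\lambda_j$.*

*Proof.* The step function $\Delta u_0$ jumps by $\kappa_lw_0'(\omega_l)$ at $\omega_l$. Differentiating shows that each of the three derivatives $v$ satisfies $r^2\Delta v=\sum_l\kappa_l\delta_{\omega_l}v$. They are linearly independent and have homogeneities $1,1,2$, so these numbers occur among the $\lambda_j$.

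Dropping the $\kappa_l$ in the min–max principle bounds the $\lambda_j$ below by $\frac12,\frac12,\frac32,\frac32,\frac52,\dots$. Testing with the first Dirichlet eigenfunctions of the three arcs gives
$$\lambda_3\le\max_i\pi/\theta_i<2 .$$
These facts determine the list. Finally, on each arc $g_j$ is a sinusoid of frequency $\lambda_j\ge1$ and $L^2$ norm at most one, which gives the bounds. ∎

We set $\lambda=\lambda_3$ and $g=g_3$.

## 3. Behaviour at infinity

The next two lemmas are also stated near $0$, for use in Section 6.

**Lemma 3.** *A lift defined on $\{r>R\}$ or on $\{0<r<R\}$ has the form*
$$u=h+r^2\operatorname{Re}\big(Y(s)e^{2\mathrm i\theta}\big)+O(r^2),$$
*where $h$ is harmonic and has the same periodicity as $u$. Here $Y=0$ if $u$ is antiperiodic, and $Y=\frac1\pi\int_0^{2\pi}r^{-2}u\,e^{-2\mathrm i\theta}d\theta$ otherwise.*

*Proof.* The Fourier coefficient of $e^{\mathrm i\nu\theta}$, where $\nu\in\mathbb Z$ or $\nu\in\mathbb Z+\frac12$, solves $y''-\nu^2y=b$ with $|b|\le Ce^{2s}$. Extend $b$ by zero. A particular solution is
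$$\int_{-\infty}^s\frac{\sinh\nu(s-\tau)}{\nu}\,b(\tau)\,d\tau\quad(|\nu|<2),\qquad-\int_{\mathbb R}\frac{e^{-|\nu||s-\tau|}}{2|\nu|}\,b(\tau)\,d\tau\quad(|\nu|>2),$$
with kernel $s-\tau$ when $\nu=0$. It is bounded by $Ce^{2s}/|\nu^2-4|$, so the corresponding series is $O(r^2)$. Subtracting this series and the modes $\nu=\pm2$ from $u$ leaves a harmonic function. ∎

**Lemma 4.** *Let $U$ be a solution with $m\ge3$ phases. Suppose that either*

- *$U$ is global, all phases are nonempty, and $U$ has a lift $u=O(r^2)$ near $\infty$; or*
- *$0$ is in the closure of every phase, and $U$ has a lift $u=O(r^2)$ near $0$.*

*Then $m=3$. After a reflection if necessary, there are angles $q(R)$ such that $U^{(R)}(e^{\mathrm iq(R)}x)\to U_0$ locally uniformly, as $R\to\infty$ or $R\to0$ respectively.*

*Proof.* The function $w(s,\theta)=r^{-2}u$ satisfies $w_{ss}+4w_s+4w+w_{\theta\theta}=\Delta u$, so it is bounded in $C^{1,1/2}$. By (2.2),
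$$\frac{d}{ds}\int_0^{2\pi}\Big(\tfrac12w_\theta^2-\tfrac12w_s^2-2w^2+r^{-2}\sum_if_iu^i\Big)d\theta=4\int_0^{2\pi}w_s^2\,d\theta .$$
The integral on the left is bounded. Hence $\iint w_s^2<\infty$, and $w_s\to0$ by uniform continuity.

The maps $U^{(R)}$ are locally equi-Lipschitz away from $0$ and uniformly small near $0$. Every sequence of them therefore has a subsequence converging to a 2-homogeneous solution $V$, with $|V|=r^2|w_\infty(\theta)|$ and $w_\infty\in C^1$. By Lemma 1(c), all $m$ phases occur in $V$.

By (2.3), each arc of $\{w_\infty\ne0\}$ is longer than $\pi/2$. So there are exactly three arcs, $m=3$, and no arc has length $\pi$. The slopes at their endpoints are therefore nonzero. Since $w_\infty\in C^1$, the arcs are adjacent and the slopes match. Thus $V$ is a rotation of $U_0$ or of its mirror image. These two families are a positive distance apart, and $U^{(R)}$ is continuous in $R$, so only one family occurs. ∎

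**Proposition 5.** *Let $N=3$. A global solution with polynomial growth and connected, pairwise touching phases has a lift $u=O(r^2)$ near infinity.*

*Proof.* Throughout, $\{i,j,k\}=\{1,2,3\}$. An *escape path* is a simple, locally finite polygonal path tending to infinity. By the Jordan–Schoenflies theorem, the tails of finitely many disjoint escape paths cut the exterior of a large disk into sectors. These sectors are well defined up to bounded sets.

*Step 1: every component $D$ of $\{u^i>c\}$, $c\ge0$, contains an escape path.* By Lemma 1(c), there are nested components $D_n\subset D$ of $\{u^i>c+n\}$. Choose $x_n\in D_n$ and join $x_n$ to $x_{n+1}$ in $D_n$. The resulting path tends to infinity, because $u^i\to\infty$ along it. Erase its loops.

*Step 2: given two disjoint escape paths in $\Omega_i$, one of the two sectors between them meets $\Omega_j\cup\Omega_k$ in a bounded set.* Since $\Omega_i$ is connected, their tails can be joined into a simple curve $L\subset\Omega_i$ tending to infinity at both ends. The set $\overline{\Omega_j}\cup\overline{\Omega_k}$ is connected by hypothesis and misses $L$. It therefore lies on one side of $L$.

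*Step 3: the lift.* Choose escape paths $P_i\subset\Omega_i$. Let $S_k\subset\{r>R\}$ be the sector between $P_i$ and $P_j$ that does not contain the tail of $P_k$. We claim that $\Omega_k\cap S_k$ is bounded.

Suppose not. Since $u^k=0$ on $P_i\cup P_j$, Lemma 1(c), applied in $\{r>R\}$, shows that $u^k$ is unbounded in $S_k$. Then $S_k$ contains a component of $\{u^k>\max_{\overline B_R}u^k\}$, and hence an escape path $P\subset\Omega_k$. One sector between $P$ and $P_k$ contains a tail of $P_i$, and the other contains a tail of $P_j$. This contradicts Step 2.

Thus only phases $i$ and $j$ occur far out in $S_k$. As $\theta$ runs over $\mathbb R$, give alternating signs to the successive copies of $P_1,P_2,P_3$. Between a positive copy of $P_i$ and an adjacent negative copy of $P_j$, put $u=u^i-u^j$. This defines a lift for large $r$. It is antiperiodic because there are three paths per turn.

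*Step 4: growth.* In Lemma 3, $h$ is antiperiodic and has polynomial growth. So $h=\operatorname{Re}\sum c_\nu x^\nu$, with $\nu\in\mathbb Z+\frac12$ bounded above. If $u$ is not $O(r^2)$, then
$$u=\operatorname{Re}(cx^\nu)+o(r^\nu),\qquad c\ne0,\quad\nu\ge\tfrac52 .$$
The $2\nu\ge5$ rays on which $cx^\nu$ is real each lie eventually in a phase, and the sign of $u$ alternates from one ray to the next. Two of them lie in the same phase $\Omega_i$.

By Step 2, the far part of one closed sector between these two rays contains only phase $i$. It misses $P_j$ and $P_k$, so by construction $u$ does not change sign there. But it contains two consecutive rays, a contradiction. ∎

## 4. Linearization

In Sections 4 and 5, $N=3$. Write $\|U-V\|=\sup_{B_4}d(U,V)$. Let $U$ be a solution in $B_4$ with $\|U-U_0\|\le\delta$, where $\delta$ is small, and put $\eta=\delta^{1/4}$.

Outside $\Sigma_i$ we have $u^i\le\delta$. By Lemma 1(c), $u^i$ vanishes at distance more than $C\eta^2$ from $\Sigma_i\cup\partial B_4$. Hence $U$ has a lift on $\eta/2<r<4-\eta$, obtained by giving $u^i$ the sign of $u_0$ on the nearest copy of $\Sigma_i$. We always use this lift. For two such solutions, $|u-v|=d(U,V)$. Taking $\ell=\eta^2$ in (1.2) gives
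$$|\nabla(u-u_0)|\le C\delta^{1/2}\qquad(\eta\le r\le3).\tag{4.1}$$
Define
$$a_j(U)=\langle(u-u_0)(1,\cdot),g_j\rangle .$$
Clearly $|a_j(U)-a_j(V)|\le C\|U-V\|$.

**Lemma 6.** *Let $U,V$ be solutions within $\delta$ of $U_0$ in $B_4$, and let $M=\|U-V\|$. For $4\delta^{1/4}\le r\le\frac12$,*
$$\Big|u-v-\sum_j\big(a_j(U)-a_j(V)\big)r^{\lambda_j}g_j\Big|\le\frac{C\delta^{1/4}M}{r}.$$

*Proof.* We use the one-dimensional maximum principle: if $\nu>0$ and $|y''-\nu^2y|\le E$ on $[s_0,s_1]$, then
$$|y(s)|\le E/\nu^2+|y(s_0)|e^{-\nu(s-s_0)}+|y(s_1)|e^{-\nu(s_1-s)}.\tag{4.2}$$

Put $W=u-v$. For $\eta\le r\le3$ we have $r^{-2}u=w_0+O(\eta^2)$ and, by (4.1), $r^{-2}u_\theta=w_0'+O(\eta)$. So $u(r,\cdot)$ has exactly three zeros $\alpha_l=\omega_l+O(\eta^2)$ per turn, and they separate the same phases as for $U_0$. Let $\beta_l$ be the zeros of $v(r,\cdot)$.

By (2.2), $\Delta W$ vanishes on the circle except on the intervals $I_l$ between $\alpha_l$ and $\beta_l$. It is constant on $I_l$, with integral $\kappa_lw_0'(\omega_l)(\beta_l-\alpha_l)$. On the other hand,
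$$W(r,\beta_l)=u(r,\beta_l)-u(r,\alpha_l)=r^2w_0'(\omega_l)(\beta_l-\alpha_l)(1+O(\eta)).$$
Therefore
$$\int_{I_l}r^2\Delta W\,d\theta=\kappa_l\,W(r,\beta_l)\,(1+O(\eta)).\tag{4.3}$$

In particular $\int_0^{2\pi}|r^2\Delta W|\,d\theta\le CM$. By (4.2), the coefficient of $e^{\mathrm i\nu\theta}$ in $W$ is at most $CM/\nu^2$ for $2\eta\le r\le2$. Summing the Fourier series gives, on these circles,
$$|W(r,\theta)-W(r,\theta')|\le CM|\theta-\theta'|^{1/2}.$$
Hence $W(r,\beta_l)=W(r,\omega_l)+O(\eta M)$. On $I_l$ we also have
$$|g_j-g_j(\omega_l)|\le C\min(1,\eta^2\lambda_j)\le C\eta\lambda_j^{1/2}.$$
By (4.3), $y_j(s)=\langle W,g_j\rangle$ therefore satisfies
$$y_j''-\lambda_j^2y_j=\langle r^2\Delta W,g_j\rangle-\sum_l\kappa_lW(r,\omega_l)g_j(\omega_l)=O\big(\eta\lambda_j^{1/2}M\big).\tag{4.4}$$

Apply (4.2) to $y_j(s)-y_j(0)e^{\lambda_js}$ on $[\log2\eta,0]$. This gives
$$|y_j(s)-y_j(0)r^{\lambda_j}|\le CM\big(\eta\lambda_j^{-3/2}+(2\eta/r)^{\lambda_j}\big).$$
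Multiply by $|g_j|\le C$ and sum, using $\lambda_j\ge\max(1,\frac{j-1}2)$. ∎

The derivation of (4.4) is local in $r$. For solutions within $\delta$ of $U_0$ in $B_5$, with $M=\sup_{B_5}d(U,V)$, it applies on any fixed compact subinterval of $0<r<5$ once $\delta$ is small.

## 5. The rescaling map

### Centring

Call $U$ *centred* if $a_1(U)=a_2(U)=a_4(U)=0$, and put $p(U)=a_3(U)$. For $\xi=(z,q)\in\mathbb C\times\mathbb R$ let
$$G_\xi x=e^{\mathrm iq}x+z,\qquad X_\xi=z\cdot\nabla u_0+q\,\partial_\theta u_0 .$$
By (4.1) and $u_0\in C^{1,1}$, on fixed interior annuli we have
$$u\circ G_\xi-u\circ G_\zeta=X_{\xi-\zeta}+O\big((\delta^{1/2}+|\xi|+|\zeta|)\,|\xi-\zeta|\big).\tag{5.1}$$
By Lemma 2, $\xi\mapsto X_\xi|_{r=1}$ is an isomorphism onto $\operatorname{span}(g_1,g_2,g_4)$.

Suppose that $d(U,U_0)\le\delta$ in $B_5$, with $\delta$ small. By (5.1) and the contraction principle, there is exactly one $\xi$ in a fixed small ball for which $U\circ G_\xi$ is centred, and $|\xi|\le C\delta$. We call $U\circ G_\xi$ the *centring* of $U$. Since $X_\xi\perp g$, centring changes $p$ by $O(\delta^{3/2})$.

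**Lemma 7.** *There is a constant $K_0$ such that, arbitrarily close to $U_0$, there are centred solutions with $0<\|U-U_0\|\le K_0|p(U)|$ and with $p(U)$ of either sign.*

*Proof.* Choose a smooth antiperiodic $\varphi$, vanishing near the $\omega_l$, with $\langle\varphi,g\rangle=1$. For small $\varepsilon\neq0$, let $U^\varepsilon$ minimize $J$ in $B_5$ with the boundary data whose lift is $u_0+\varepsilon\varphi$. By Lemma 1(a), $d(U^\varepsilon,U_0)\le C|\varepsilon|$.

Put $W^\varepsilon=(u^\varepsilon-u_0)/\varepsilon$. By (4.4), as $\varepsilon\to0$ the functions $\langle W^\varepsilon,g\rangle$ converge along subsequences to bounded solutions of $y''=\lambda^2y$ on $s<\log5$. Each limit has the form $cr^\lambda$.

Near any point of $\partial B_5$ off the three rays, $W^\varepsilon$ is harmonic, uniformly bounded, and has boundary values $\varphi$. It is therefore equicontinuous up to the boundary there. Since $|W^\varepsilon|\le C$ near the rays as well, it follows that $c\,5^\lambda=\langle\varphi,g\rangle=1$. Hence $p(U^\varepsilon)=5^{-\lambda}\varepsilon+o(\varepsilon)$. The centrings of the $U^\varepsilon$ have the required properties. ∎

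### The main estimate

Let $0<\rho\le\frac1{10}$, to be fixed below, and put $\mu=\rho^{\lambda-2}$. For a centred solution $U$ close to $U_0$ in $B_4$, define
$$TU=\text{the centring of }U^{(\rho)}.$$
Then $TU_0=U_0$. Constants $C$ may now depend on $\rho$.

Let $U,V$ be centred and within $\delta$ of $U_0$. Put $M=\|U-V\|$ and $b=p(U)-p(V)$, and let $M',b'$ be the same quantities for $TU,TV$. Write $TU=U^{(\rho)}\circ G_\xi$ and $TV=V^{(\rho)}\circ G_\zeta$, with lifts $Tu$ and $Tv$. Set
$$Z=\mu b\,r^\lambda g+\sum_{j\ge5}\big(a_j(U)-a_j(V)\big)\rho^{\lambda_j-2}r^{\lambda_j}g_j .$$

On $\frac12\le r\le5$, the function $Z$ is Lipschitz with constant $CM$, and Lemma 6 gives $u^{(\rho)}-v^{(\rho)}=Z+O(\delta^{1/4}M)$. Together with (5.1) and $|\xi|+|\zeta|\le C\delta$, this yields
$$Tu-Tv=Z+X_{\xi-\zeta}+O\big(\delta^{1/4}(M+|\xi-\zeta|)\big)\qquad(1\le r\le4).$$
On the unit circle, both $Tu-Tv$ and $Z$ are orthogonal to $g_1,g_2,g_4$. Projecting onto these functions, we obtain
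$$|\xi-\zeta|\le C\delta^{1/4}M,\qquad Tu-Tv=Z+O(\delta^{1/4}M).\tag{5.2}$$

Since $\lambda_5\ge\frac52$, on $r=4$ we have $|Z|\le C_0\mu|b|+C_0\rho^{1/2}M$, with $C_0$ independent of $\rho$. Fix $\rho$ so that $C_0\rho^{1/2}\le\frac14$ and $\mu\ge2$. Take the $g$-component of (5.2) on $r=1$, and apply Lemma 1(a) in $B_4$. For small $\delta$ this gives
$$|b'-\mu b|\le C_1\delta^{1/4}M,\qquad M'\le C_0|b'|+\tfrac12M.\tag{5.3}$$

Fix $K=\max(4C_0,K_0)$. Then fix $\delta_*$ so small that the above holds for $\delta\le\delta_*$ and $KC_1\delta_*^{1/4}\le\frac12$. Define
$$Q(U,V)=M-K|b| .$$
By (5.3),
$$M'-K|b'|\le\tfrac12M-\tfrac K2|b'|\le\tfrac34M-K|b|.$$
So for $\delta\le\delta_*$ we have
$$Q(TU,TV)\le\tfrac34\,Q(U,V).\tag{5.4}$$
The first inequality in (5.3) also gives
$$Q(U,V)\le0\ \Longrightarrow\ b'=\mu(1+e)\,b\quad\text{with } |e|\le\min\big(\tfrac14,C\delta^{1/4}\big).\tag{5.5}$$

### Backward orbits

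A *backward orbit* is a sequence $(V_k)_{k\ge0}$ of centred solutions in $B_4$ with $\|V_k-U_0\|\le\delta_*$ and $V_k=TV_{k+1}$.

**Proposition 8.** *Every backward orbit has a parameter $\tau\in\mathbb R$ such that*
$$\|V_k-U_0\|=O(\mu^{-k}),\qquad p(V_k)=\tau\mu^{-k}+O(\mu^{-5k/4}).\tag{5.6}$$
*The parameter determines the orbit. Both positive and negative parameters occur.*

*Proof.* For two backward orbits, (5.4) gives
$$Q(V_k,\tilde V_k)\le(3/4)^nQ(V_{k+n},\tilde V_{k+n})\le2\delta_*(3/4)^n.\tag{5.7}$$
So $Q(V_k,\tilde V_k)\le0$. By (5.5), $b_k=p(V_k)-p(\tilde V_k)$ satisfies
$$\|V_k-\tilde V_k\|\le K|b_k|,\qquad b_k=\mu(1+e_k)b_{k+1},\qquad |e_k|\le\tfrac14 .$$
Taking $\tilde V_k\equiv U_0$ shows that every backward orbit converges geometrically to $U_0$. For any two orbits, $e_k$ then decays geometrically, so $\mu^kb_k$ converges. Its limit is zero only if all $b_k$ vanish, and then the orbits coincide.

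With $\tilde V_k\equiv U_0$, this limit defines $\tau$, which has the sign of $p(V_0)$. We get $\|V_k-U_0\|=O(\mu^{-k})$, hence $e_k=O(\mu^{-k/4})$, and (5.6) follows.

For existence, apply $T$ repeatedly to a solution from Lemma 7. As long as $|p|\le\delta_*/K$, (5.4) keeps $Q(\cdot,U_0)\le0$, so the iterates stay within $\delta_*$ of $U_0$. By (5.5), each step multiplies $p$ by a factor in $[\frac32,2\mu]$. Let $V_0$ be the last iterate before $|p|$ exceeds $\delta_*/K$, and number the earlier iterates backwards. Then $|p(V_0)|\ge\delta_*/(2\mu K)$, and $p(V_0)$ has the prescribed sign.

As the starting solution tends to $U_0$, these finite backward orbits become arbitrarily long. Pass to a subsequence along which each $p(V_k)$ converges. By (5.7), for each fixed $k$ the solutions $V_k$ then form a Cauchy sequence in $\|\cdot\|$. Since $T$ is continuous by (5.3), the limits form a backward orbit, and its parameter has the prescribed sign. ∎

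**Proposition 9.** *A backward orbit with parameter $\tau$ glues to a global solution $V$ extending $V_0$. After a rotation, $V$ is asymptotic to $U_0$ and $v=u_0+\tau r^\lambda g+O(r^\gamma)$.*

*Proof.* Put $r_k=\rho^{-k}$, so that $\mu^{-k}=r_k^{\lambda-2}$ and $\mu^{-5k/4}=r_k^{\gamma-2}$. We have $V_k(x)=\rho^{-2}V_{k+1}(\rho G_{\xi_k}x)$. Applying (5.2) to the pair $V_{k+1},U_0$ gives $|\xi_k|\le Cr_k^{\gamma-2}$.

Define similarities $\Phi_k(x)=z_k+r_ke^{\mathrm iq_k}x$ by $\Phi_0=\mathrm{id}$ and $\Phi_k(x)=\Phi_{k+1}(\rho G_{\xi_k}x)$. Then
$$|q_{k+1}-q_k|+|z_{k+1}-z_k|/r_k\le Cr_k^{\gamma-2}.$$
The disks $\Phi_k(B_4)$ increase and exhaust the plane, and $V\circ\Phi_k=r_k^2V_k$ consistently defines a global solution. Since $1<\gamma<2$, after a rotation we have $\Phi_k(x)=r_kx+O(r_k^{\gamma-1})$ on $B_4$. In particular $V$ is asymptotic to $U_0$.

Let $H_k=\big(\sum_{j\ge5}a_j(V_k)^2\big)^{1/2}$. By (5.2), $H_k\le\rho^{1/2}H_{k+1}+Cr_k^{\gamma-2}$. As $H_k$ is bounded, iteration gives $H_k\le Cr_k^{\gamma-2}$. For large $k$, Lemma 6 and (5.6) now give
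$$v_k=u_0+\tau r_k^{\lambda-2}r^\lambda g+O(r_k^{\gamma-2})\qquad(\rho/4\le r\le\tfrac12).$$
The images of these annuli under $\Phi_k$ cover a neighbourhood of infinity. Scale back. Since $\nabla(u_0+\tau r^\lambda g)=O(r)$, replacing $r_kx$ by $\Phi_k(x)$ costs $O(r_k^\gamma)$, and the expansion follows. ∎

### Proof of Theorem 1

*Existence in (a).* Propositions 8 and 9 give (1.1) for one positive and one negative value of $t$. The scaling $U\mapsto U^{(R)}$ multiplies $t$ by $R^{\lambda-2}$, so every $t\ne0$ occurs. For $t=0$ take the cone.

*Classification.* Let $U$ satisfy the hypotheses in (b). By Proposition 5 and Lemma 4, after a possible reflection, $U^{(R)}(e^{\mathrm iq(R)}x)\to U_0$. Take $R_0$ large, put $R_k=R_0\rho^{-k}$, and let $V_k$ be the centring of $U^{(R_k)}(e^{\mathrm iq(R_k)}x)$.

No nontrivial rotation preserves the labelled phases of $U_0$. So $q(R_{k+1})-q(R_k)$ is uniformly small modulo $2\pi$. Thus $TV_{k+1}$ and $V_k$ are both centred, and both arise from the same map by small rigid motions. By uniqueness of centring, these motions coincide.

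Hence $(V_k)$ is a backward orbit, and it glues to $U^{(R_0)}$ composed with a rigid motion. By Proposition 9, an isometric copy of $U$ satisfies (1.1) for some $t$. By the uniqueness proved next, this copy is a translate of $U_t$.

*Uniqueness in (a).* Suppose that $U$ and $\tilde U$ are asymptotic to $U_0$ and satisfy (1.1), with the same $t$ and remainder $o(r^\lambda)$. Build their backward orbits as above, with $q=0$ and the same $R_0$. We have
$$\sup_{B_5}d(U^{(R)},U_0)=O(R^{\lambda-2}),\qquad p(U^{(R)})=(t+o(1))R^{\lambda-2},$$
and likewise for $\tilde U$. Centring changes $p$ by $o(R^{\lambda-2})$, so both orbits have parameter $tR_0^{\lambda-2}$. By Proposition 8 they coincide. Thus $U$ and $\tilde U$ differ by a rigid motion. It is a translation, because both are asymptotic to $U_0$.

*The converse in (b).* By the proof of Lemma 6, $u_t$ has exactly three simple zeros on every large circle. So outside a disk the phases are three pairwise adjacent curvilinear sectors. Every component of a phase is unbounded by Lemma 1(c), so each phase is connected. The growth is quadratic by (1.1). ∎

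## 6. Proof of Theorem 2

*Step 1: a lift near $0$.* Fix a small disk $B=B_R$. By Lemma 1(c), each component of $\{|U|>0\}\cap B_R$ that meets $B_{R/2}$ contains a point of $B_{3R/4}$ where $|U|\ge cR^2$. By uniform continuity, there are only finitely many such components. So near $0$ only the components $D_1,\dots,D_m$ with $0\in\partial D_l$ occur, and $m\ge3$.

The same finiteness holds at each radius $2^{-n}R$. Hence $D_l$ contains nested components of $\{|U|>0\}\cap B_{2^{-n}R}$ with $0$ in their closures, and therefore a path tending to $0$. By the maximum principle, $D_l$ also reaches a point of $\partial B$ where $|U|>0$. We obtain simple arcs $P_l\subset D_l$ from $\partial B$ to $0$, which we number cyclically.

Being connected, $D_l$ lies in the two sectors adjacent to $P_l$. So near $0$, only $D_l$ and $D_{l+1}$ occur between $P_l$ and $P_{l+1}$.

Regard the $D_l$ as separate phases. This preserves (2.1), since splitting a phase only subtracts subharmonic functions from $\hat u^i$. Alternating signs now give a lift $u$ in a punctured disk. It is periodic if $m$ is even and antiperiodic if $m$ is odd.

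*Step 2: the first alternative.* Apply Lemma 3. In the periodic case, $Y''+4Y'=b$, where $b=\frac1\pi\int_0^{2\pi}\Delta u\,e^{-2\mathrm i\theta}d\theta$ is bounded. Since $Y=O(e^{-2s})$ as $s\to-\infty$,
$$Y'(s)=\int_0^\infty e^{-4\tau}b(s-\tau)\,d\tau.\tag{6.1}$$
So $Y'$ is bounded and $Y=O(|s|)$. In both cases $h\to0$ at the origin, and therefore
$$u=\operatorname{Re}\sum_{0<\nu<2}c_\nu x^\nu+r^2\operatorname{Re}(Ye^{2\mathrm i\theta})+O(r^2).$$

Suppose some $c_\nu\ne0$, and take the least such $\nu$. By (1.2), $r^{-\nu}u\to\operatorname{Re}(c_\nu e^{\mathrm i\nu\theta})$ in $C^1$. So $\{u\neq0\}$ has exactly $2\nu$ arcs on each small circle. Every $D_l$ meets that circle, so $3\le m\le2\nu<4$. Thus $m=3$ and $\nu=\frac32$, which is the first alternative.

*Step 3: otherwise $u=O(r^2)$.* Now all $c_\nu$ vanish. Suppose $Y$ is unbounded. For large $n$, let $s_n$ be the largest $s$ below a fixed value with $|Y(s)|=n$. Then $s_n\to-\infty$ and $\operatorname{Re}(\overline YY')(s_n)\le0$. Along a subsequence $Y(s_n)/n\to\zeta$. Since $Y'$ is bounded, for each fixed $\tau\ge0$,
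$$n^{-1}(r^{-2}u)(s_n-\tau,\theta)\to\operatorname{Re}(\zeta e^{2\mathrm i\theta}).$$
By (2.2), $\Delta u$ has the sign of $u$, so
$$\liminf_n\operatorname{Re}\big(\bar\zeta\,b(s_n-\tau)\big)\ge\frac{\min_if_i}{\pi}\int_0^{2\pi}|\cos2\theta|\,d\theta>0 .$$
Fatou's lemma in (6.1) gives $\liminf\operatorname{Re}(\bar\zeta Y'(s_n))>0$, a contradiction.

*Step 4: the second alternative.* Lemma 4 now gives $m=3$, and convergence of rotated rescalings to $U_0$ after a possible reflection. Centre these rescalings at the radii $r_k=r_0\rho^k$, as in the proof of Theorem 1. We obtain
$$V_k(x)=r_k^{-2}U(z_k+r_ke^{\mathrm iq_k}x),\qquad V_{k+1}=TV_k,$$
with $z_k\to0$ and $\delta_*\ge\delta_k:=\|V_k-U_0\|\to0$.

If $Q(V_k,U_0)<0$ for some $k$, then (5.4) and (5.5) make $|p|$ grow geometrically from then on, which is impossible. Hence $K|p(V_k)|\le\delta_k$ for all $k$. By (5.3),
$$\delta_{k+1}\le\tfrac14\delta_{k+1}+\tfrac12\delta_k .$$
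So $\delta_k\le Cr_k^\beta$, where $\rho^\beta=\frac23$. The centring estimate gives $|q_{k+1}-q_k|+|z_{k+1}-z_k|/r_k\le C\delta_k$. Thus $q_k=q+O(r_k^\beta)$ and $z_k=O(r_k^{1+\beta})$. After a rotation, $U=U_0+O(r^{2+\beta})$.

*Step 5: the curves.* In both cases $u=\psi+O(r^{a+\beta})$ for some $\beta>0$. Here $\psi$ is homogeneous of degree $a\in\{\frac32,2\}$ and has nonzero gradient on its three zero rays. On $\frac12\le r\le2$, the functions $R^{-a}u(Rx)$ are bounded in $C^{1,1/2}$. By (1.2), they are within $CR^{\beta/2}$ of $\psi$ in $C^1$.

The zero set near $0$ therefore consists of three curves, whose unit tangents are within $Cr^{\beta/2}$ of the directions of the rays. At two points $x,y$ of one curve with $|x|,|y|\in[R/2,2R]$, the tangents differ by at most
$$C\min\big(R^{\beta/2},(|x-y|/R)^{1/2}\big)\le C|x-y|^\alpha,\qquad\alpha=\frac{\beta}{2+2\beta}.$$
These two estimates show that the curves are $C^{1,\alpha}$ up to $0$, with the stated angles. ∎
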